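\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Modules induced from higher level Zhu algebras]{Modules induced from higher level Zhu algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a vertex operator algebra and let $U$ be a module for its level $n$ Zhu algebra $A_n(V)$. Barron, Vander Werf, and Yang, correcting a statement of Dong, Li, and Mason, showed that $\Omega_n/\Omega_{n-1}$ recovers $U$ from the induced $V$-module $L_n(U)$ provided that no nonzero submodule of $U$ factors through $A_{n-1}(V)$. We give a short proof of their theorem which includes the part they quote from earlier work, namely that $L_n(U)$ is a $V$-module with degree $n$ subspace $U$. We reduce this part to finding one vector, in one weak module, whose annihilator under the zero modes is $O_n(V)$. The quotient map $V\to A_n(V)$ is such a vector. The argument involves no combinatorial identity and no computation with the product of $A_n(V)$.
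\end{abstract}

\maketitle

\section{Introduction}

Higher level Zhu algebras are of interest largely because indecomposable modules for a vertex operator algebra $V$ can be induced from them, and the purpose of this paper is to simplify the proof that this induction works. In \cite{Z}, Zhu attached to $V$ an associative algebra $A_0(V)$ acting on the lowest degree of each $\N$-gradable $V$-module. In \cite{DLM}, Dong, Li, and Mason defined algebras $A_n(V)$ for all $n\in\N$, along with a functor $\Omega_n$ from $V$-modules to $A_n(V)$-modules and a functor $L_n$ in the other direction. Later, Barron, Vander Werf, and Yang \cite{BVY} found that the isomorphism $\Omega_n/\Omega_{n-1}(L_n(U))\cong U$ asserted in \cite{DLM} can fail, and they proved it when no nonzero submodule of $U$ factors through $A_{n-1}(V)$.

Most of the work behind their theorem lies in showing that $L_n(U)$ is a $V$-module in which $U$ survives as the degree $n$ subspace. For this, \cite{BVY} relies on Section 4 of \cite{DLM}, where associativity is verified by residue calculations and combinatorial identities. Other constructions of induced modules use the bimodules $A_{n,m}(V)$ \cite{DJ}, residue formulas for weak associativity \cite{Y}, or conformal blocks \cite[Appendix B]{GZ}. Recently H.~Huang \cite{H1} proved a sharpened form of the theorem, valid also in odd characteristic, by means of rational functions in arbitrarily many variables. The construction closest to ours is that of Li \cite{Li3}. He starts from the regular representation of $V\otimes V$ on a space of linear functions on $V$, constructed in \cite{Li2}. He then deforms the two actions by $e^{\pm L(1)}$ and computes the deformed zero modes in order to match them with multiplication in $A_n(V)$.

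In this paper we observe that no such matching is needed. It is enough to find a weak module $\D$ and a vector $e\in\Omega_n(\D)$ such that $o(a)e=0$ only for $a\in O_n(V)$. The submodule generated by $e$ can be given a grading for which its degree $n$ subspace is free of rank one over $A_n(V)$, and every $U$ is then reached by taking direct sums and quotients. For $\D$ we take a space of linear maps $V\to A_n(V)$, and for $e$ the quotient map. The required property of $e$ is read off by evaluating at the vacuum. The Jacobi identity on $\D$ comes from re-expanding one rational function of two variables. Finally, the theorem follows from a single inclusion, with no division into cases by degree.

The space $\D$ is Li's regular representation, with only one of its actions retained and in a different coordinate; see also \cite[Section 4]{H2}, where a space of this form is used for a Virasoro vertex operator algebra in characteristic $7$. We prove all that we need about it. The description of all the spaces $\Omega_r(L_n(U))$ in Theorem \ref{main}(ii) is due to Huang \cite{H1}. Our contribution is the reduction to the vector $e$ and the shorter proof that results.

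In Section 2, we give the definitions, list the facts from \cite{DLM} that are needed for the theorem to make sense, and prove two standard lemmas. Apart from basic formal calculus \cite{LL}, those facts are all that the proof quotes. In Section 3, we prove the theorem. In Section 4, we illustrate its last step for the Heisenberg and Virasoro vertex operator algebras.

\section{The algebras $A_n(V)$, and the functors $\Omega_n$ and $L_n$}

Throughout, $(V,Y,\one,\omega)$ is an arbitrary vertex operator algebra over $\C$, and $n\in\N$. Modules for associative algebras are unital and may have any dimension.

A \emph{weak $V$-module} is a vector space $W$ with a linear map $Y_W:V\to\Hom(W,W((x)))$, written $Y_W(a,x)=\sum_m a_mx^{-m-1}$, which satisfies $Y_W(\one,x)=1$ and the Jacobi identity. For homogeneous $a$, the mode $o_j(a)=a_{\wt a-1-j}$ is said to have degree $j$. We extend $o_j$ linearly and put $o=o_0$. We call $W$ \emph{$\N$-gradable} if it is equipped with a grading $W=\bigoplus_{k\in\N}W(k)$ such that $o_j(a)W(k)\subset W(k+j)$. We allow $W(0)=0$, and we never shift gradings.

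Let $\hat V=\bigoplus_{j\in\Z}\hat V(j)$ be the Lie algebra of modes. It is the quotient of $\C[t,t^{-1}]\otimes V$ by the image of $\frac{d}{dt}\otimes1+1\otimes L(-1)$, with bracket given by the commutator formula. It acts on each weak module, the class of $t^m\otimes a$ acting as $a_m$. We also write $o_j(a)$ for the corresponding element of $\hat V(j)$. The enveloping algebra $\U(\hat V)=\bigoplus_j\U(\hat V)_j$ inherits the grading.

\begin{defn}[\cite{Z}, \cite{DLM}]
Set $A_n(V)=V/O_n(V)$, where $O_n(V)$ is spanned by $(L(-1)+L(0))V$ and the vectors
\[
a\circ_nv=\res_z z^{-2n-2}(1+z)^{\wt a+n}Y(a,z)v
\]
with $a,v\in V$ and $a$ homogeneous. For a weak module $W$ and $r\geq-1$, set
\[
\Omega_r(W)=\{w\in W\mid \hat V(-j)w=0\text{ for all }j>r\}.
\]
\end{defn}

Note that $\Omega_{-1}(W)=0$, because $o(\one)=1$. The following facts are Theorem 2.3, Propositions 2.4 and 3.1, and Theorem 3.2 of \cite{DLM}.
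\begin{itemize}
\item[(A)] $A_n(V)$ is a unital associative algebra, and $o(a)\mapsto a+O_n(V)$ is a Lie algebra map $\hat V(0)\to A_n(V)$. For $n>0$, the identity of $V$ induces an algebra surjection $A_n(V)\to A_{n-1}(V)$.
\item[(B)] For every weak module $W$, the space $\Omega_n(W)$ is an $A_n(V)$-module on which $a+O_n(V)$ acts as $o(a)$.
\end{itemize}
We will not need the formula for the product. An $A_n(V)$-module \emph{factors through} $A_{n-1}(V)$ if $O_{n-1}(V)$ annihilates it. By (B), the quotient $\Omega_n/\Omega_{n-1}(W)=\Omega_n(W)/\Omega_{n-1}(W)$ is an $A_n(V)$-module, and so is $W(n)\subset\Omega_n(W)$ when $W$ is $\N$-gradable.

We next recall the functor $L_n$. An $A_n(V)$-module $U$ becomes a module for $P_n=\hat V(0)\oplus\bigoplus_{j>n}\hat V(-j)$ when $\hat V(0)$ acts through (A) and the other summands act as zero. Grade
\[
M_n(U)=\U(\hat V)\otimes_{\U(P_n)}U
\]
by placing $U$ in degree $n$. Its degree $n$ subspace is spanned by $U$ and the vectors $o_{p_1}(a_1)\cdots o_{p_s}(a_s)u$, where $u\in U$ and $p_1\geq\cdots\geq p_s\geq-n$ are nonzero integers with sum zero. In particular $p_1+p_2\geq0$. Each $u'\in U^*$ is extended to $M_n(U)$ by zero in degrees other than $n$, and in degree $n$ by the recursion
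\begin{equation}\label{rule}
\langle u',o_{p_1}(a_1)o_{p_2}(a_2)m\rangle=\langle u',o_{p_1+p_2}(c)m\rangle,
\qquad m=o_{p_3}(a_3)\cdots o_{p_s}(a_s)u.
\end{equation}
Here $c\in V$ is a vector such that $o_{p_1}(a_1)o_{p_2}(a_2)=o_{p_1+p_2}(c)$ on $\Omega_n$ of every weak module \cite[Remark 3.3]{DLM}. We do not assume that this recursion is consistent; that will come out of Proposition \ref{Ln}. One defines $L_n(U)=M_n(U)/J$, where
\[
J=\{m\in M_n(U)\mid\langle u',\xi m\rangle=0\text{ for all }u'\in U^*,\ \xi\in\U(\hat V)\}.
\]

Two well-known lemmas will be used. The first goes back to \cite{DM} and \cite{Li1}.

\begin{lemma}\label{span}
For any vector $w$ in a weak module, $\U(\hat V)_j\,w=\hat V(j)w$ for all $j\in\Z$.
\end{lemma}

\begin{proof}
Let $a,b\in V$ be homogeneous, and choose $l\in\N$ with $a_mw=0$ for $m\geq l$. The Jacobi identity gives, for $p,q\in\Z$,
\[
\sum_{i\geq0}(-1)^i\binom{p-l}{i}a_{p-i}b_{q+i}w=\sum_{i\geq0}\binom{l}{i}(a_{p-l+i}b)_{q+l-i}w .
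\]
All the operators here have the same degree, say $j$. Since $b_qw=0$ for large $q$, downward induction on $q$ shows that $a_pb_qw\in\hat V(j)w$. Now induct on the length of a monomial, the empty monomial acting as $o(\one)$.
\end{proof}

The second is a form of the equivalence between the Jacobi identity and commutativity together with associativity (cf.\ \cite{LL}). Binomials are expanded in nonnegative powers of the second summand.

\begin{lemma}\label{jacobi}
Let $Y_W:V\to\Hom(W,W((x)))$ be linear, let $a,b\in V$, and let $N\in\N$ satisfy $x^NY(a,x)b\in V[[x]]$. Put
\[
F(x_1,x_2)=(x_1-x_2)^NY_W(a,x_1)Y_W(b,x_2).
\]
The Jacobi identity holds for $a,b$ if and only if
\begin{align}
F(x_1,x_2)&=(x_1-x_2)^NY_W(b,x_2)Y_W(a,x_1),\label{comm}\\
F(x_2+x_0,x_2)&=x_0^NY_W(Y(a,x_0)b,x_2).\label{assoc}
\end{align}
\end{lemma}

\begin{proof}
Multiply the Jacobi identity by $x_0^N$. Its residue in $x_0$ is then \eqref{comm}. When \eqref{comm} holds, $F$ lies in $\Hom(W,W((x_1,x_2)))$, so the substitution in \eqref{assoc} is defined. By the three-term delta function identity, the two sides of the multiplied Jacobi identity are then $x_1^{-1}\delta\bigl(\frac{x_2+x_0}{x_1}\bigr)$ times the two sides of \eqref{assoc}. Taking $\res_{x_1}$ removes this factor.
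\end{proof}

\section{Main results}

The following contains Theorem 3.1 of \cite{BVY}.

\begin{thm}\label{main}
Let $U\neq0$ be an $A_n(V)$-module, assumed for $n>0$ not to factor through $A_{n-1}(V)$.
\begin{itemize}
\item[(i)] $L_n(U)$ is an $\N$-gradable $V$-module, and its degree zero subspace is nonzero.
\item[(ii)] Suppose that $n=0$, or that $0$ is the only submodule of $U$ factoring through $A_{n-1}(V)$. Then
\[
\Omega_r(L_n(U))=\bigoplus_{k=0}^rL_n(U)(k)\qquad\text{for all }r\geq-1,
\]
and $\Omega_n/\Omega_{n-1}(L_n(U))\cong U$ as $A_n(V)$-modules.
\end{itemize}
\end{thm}

We prepare for the proof with three propositions. Write $A=A_n(V)$. For $k\in\N$, let
\[
R_k=(1+z)^{-k}z^{2k}\,\C[z^{-1}]\subset\C((z)).
\]
These are the rational functions that are regular away from $0,-1,\infty$ and have poles of order at most $k$ at $-1$ and at $\infty$. For $g\in\bigcup_kR_k$, let $\iota g\in\C((x))$ be the Laurent expansion of $g(x-1)$ at $x=0$. The map $\iota$ is a ring homomorphism, it commutes with differentiation, and $\iota R_k\subset x^{-k}\C[[x]]$.

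Let $\D$ be the space of linear maps $f:V\to A$ such that for each $a\in V$ there is a $k$ with
\begin{equation}\label{bound}
f(Y(a,z)v)\in A\otimes R_k\qquad\text{for all }v\in V.
\end{equation}
For $f\in\D$, define $Y_\D(a,x)f\in x^{-k}\Hom(V,A)[[x]]$ by
\[
(Y_\D(a,x)f)(v)=\iota f(Y(a,z)v).
\]

\begin{prop}[cf.\ \cite{Li2}]\label{D}
$(\D,Y_\D)$ is a weak $V$-module.
\end{prop}

\begin{proof}
Clearly $Y_\D(\one,x)=1$. Fix $f\in\D$ and $a,b\in V$. Take $N$ as in Lemma \ref{jacobi}, take $k$ such that \eqref{bound} holds for both $a$ and $b$, and put $l=k+N$. For $v\in V$, commutativity in $V$ gives two expressions for one element of $A((z_1,z_2))$:
\begin{align*}
H_v&=(z_1-z_2)^Nf(Y(a,z_1)Y(b,z_2)v)\\
&=(z_1-z_2)^Nf(Y(b,z_2)Y(a,z_1)v).
\end{align*}
In $(1+z_1)^l(1+z_2)^lH_v$, the exponents of $z_1$ are at most $2l$ by the first expression, and those of $z_2$ are at most $2l$ by the second. This series is therefore a Laurent polynomial, and
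\[
H_v\in A\otimes R_l\otimes R_l .
\]
Let $\iota_i$ denote $\iota$ applied in the variable $z_i$, with the result written in $x_i$. Applying $\iota_2$ to the second expression, one power of $z_1$ at a time, we obtain
\begin{equation}\label{half}
(1+z_1-x_2)^N\,(Y_\D(b,x_2)f)(Y(a,z_1)v)=\iota_2H_v\in x_2^{-l}(A\otimes R_l)[[x_2]].
\end{equation}
This is an identity in $A((z_1))((x_2))$, where we may multiply by
\[
(1+z_1-x_2)^{-N}=\sum_{j\geq0}\binom{-N}{j}(1+z_1)^{-N-j}(-x_2)^j .
\]
Thus for $j\geq0$ the coefficient of $x_2^{j-l}$ in $(Y_\D(b,x_2)f)(Y(a,z_1)v)$ lies in $A\otimes R_{l+N+j}$, whatever $v$ is. As $a$ was arbitrary, $Y_\D(b,x)f\in\D((x))$.

We may now apply $\iota_1$ to \eqref{half}, one power of $x_2$ at a time:
\begin{equation}\label{full}
(x_1-x_2)^N\,(Y_\D(a,x_1)Y_\D(b,x_2)f)(v)=\iota_1\iota_2H_v .
\end{equation}
Starting from the first expression for $H_v$ gives the same formula with the two operators in the opposite order. This proves \eqref{comm} for $\D$. Finally, \eqref{assoc} for $V$ gives
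\[
H_v(z+x_0,z)=x_0^Nf(Y(Y(a,x_0)b,z)v).
\]
Apply $\iota$ to each coefficient of $x_0$. Since $\iota$ respects products and derivatives, Taylor's formula yields
\[
(\iota_1\iota_2H_v)(x+x_0,x)=x_0^N\,(Y_\D(Y(a,x_0)b,x)f)(v).
\]
In view of \eqref{full}, this is \eqref{assoc} for $\D$, and Lemma \ref{jacobi} applies.
\end{proof}

\begin{prop}\label{realize}
Every $A$-module $U$ is the degree $n$ subspace of some $\N$-gradable $V$-module.
\end{prop}

\begin{proof}
Let $e:V\to A$ be the quotient map. We claim that
\begin{equation}\label{e}
e\in\Omega_n(\D),\qquad (o(a)e)(\one)=e(a)\quad\text{for all }a\in V.
\end{equation}
Fix $v\in V$, and for $a$ homogeneous of weight $h$ put $G_a(z)=(1+z)^{h+n}e(Y(a,z)v)$. The coefficient of $z^{2n+1}$ in $G_a$ is $e(a\circ_nv)=0$. Moreover,
\[
G_{L(-1)a}=(1+z)G_a'-(h+n)G_a .
\]
So if the coefficient of $z^j$, with $j\geq0$, vanishes for all $a$, then so does that of $z^{j+1}$ (cf.\ \cite[Lemma 2.1.2]{Z}). Hence $G_a\in z^{2n}A[z^{-1}]$. It follows that $e$ satisfies \eqref{bound} with $k=n+|h|$, and that $x^{h+n}Y_\D(a,x)e$ has no negative powers of $x$. That is, $e\in\Omega_n(\D)$. Next, since $e$ annihilates $(L(-1)+L(0))V$,
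\[
e(Y(a,z)\one)=\sum_{j\geq0}\frac{z^j}{j!}\,e(L(-1)^ja)=\sum_{j\geq0}\binom{-h}{j}z^je(a)=(1+z)^{-h}e(a).
\]
Thus $(Y_\D(a,x)e)(\one)=x^{-h}e(a)$, which proves \eqref{e}.

Now form the external direct sum $Q=\bigoplus_{k\in\Z}Q(k)$ of the subspaces $Q(k)=\hat V(k-n)e$ of $\D$. By Lemma \ref{span}, $o_j(a)$ maps $Q(k)$ to $Q(k+j)$. With this action $Q$ is a weak module, because for homogeneous $a,b$ each coefficient of the Jacobi identity involves operators of a single degree, and it holds in $\D$. Since $e\in\Omega_n(\D)$, we have $Q(k)=0$ for $k<0$. By (B), the map $a+O_n(V)\mapsto o(a)e$ is an $A$-module surjection $A\to Q(n)$, and by \eqref{e} it is injective. So $Q(n)\cong A$.

Write $U=F/X$ with $F$ a free $A$-module. Then $F$ is the degree $n$ subspace of a direct sum of copies of $Q$. By Lemma \ref{span}, the graded submodule generated by $X$ has degree $n$ subspace $\hat V(0)X=X$. The quotient by this submodule has degree $n$ subspace $U$.
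\end{proof}

\begin{prop}\label{Ln}
For every $A$-module $U$, the space $W=L_n(U)$ is an $\N$-gradable $V$-module with $W(n)\cong U$. If $w\in W(d)$ and $\hat V(n-d)w=0$, then $w=0$.
\end{prop}

\begin{proof}
Let $E$ be any $\N$-gradable module with $E(n)=U$; one exists by Proposition \ref{realize}. The inclusion $U\to E$ is a $P_n$-module map, so it extends to a graded $\hat V$-module map $\pi:M_n(U)\to E$. For the vector $m$ in \eqref{rule} we have $\pi(m)\in E(n-p_1-p_2)\subset\Omega_n(E)$. Hence the functional $u'\circ\pi$ on $M_n(U)(n)$ satisfies \eqref{rule}. It agrees with $u'$ on $U$, so it is the extension $\langle u',\cdot\,\rangle$. Consequently $J$ is the graded $\hat V$-submodule with
\begin{equation}\label{J}
J(d)=\{m\in M_n(U)(d)\mid\pi(\U(\hat V)_{n-d}\,m)=0\}.
\end{equation}
In particular $J\supset\ker\pi$, with equality in degree $n$. So $W$ is a graded quotient of the $V$-submodule $\pi(M_n(U))$ of $E$, and $W(n)\cong E(n)=U$. By \eqref{J}, a vector of $W(d)$ annihilated by $\U(\hat V)_{n-d}$ is zero, and the last assertion follows from Lemma \ref{span}.
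\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{Ln}, $W=L_n(U)$ is an $\N$-gradable module, and we identify $W(n)$ with $U$. Set
\[
K=\{u\in U\mid\hat V(-n)u=0\}=U\cap\Omega_{n-1}(W).
\]
If $n=0$, then $K=0$. If $n>0$, then by (B) at level $n-1$, the space $K$ is a submodule of $U$ that factors through $A_{n-1}(V)$. In either case $K\neq U$. Therefore $0\neq\hat V(-n)U\subset W(0)$, which proves (i).

Under the hypothesis of (ii) we have $K=0$. The subspace $\Omega_r(W)$ is graded and contains $W(k)$ for $k\leq r$. If $w\in\Omega_r(W)$ is homogeneous of degree $d>r$, then Lemma \ref{span} gives
\[
\hat V(-n)\,\hat V(n-d)\,w\subset\hat V(-d)\,w=0 .
\]
So $\hat V(n-d)w\subset K=0$, and $w=0$ by Proposition \ref{Ln}. Thus $\Omega_r(W)=\bigoplus_{k=0}^rW(k)$. Taking $r=n$ and $r=n-1$ gives $\Omega_n/\Omega_{n-1}(W)\cong W(n)=U$.
\end{proof}

\begin{rema}
Each of the two families spanning $O_n(V)$ enters \eqref{e} once. The vectors $a\circ_nv$ place $e$ in $\Omega_n(\D)$, and the vectors $(L(-1)+L(0))v$ allow $e(a)$ to be recovered from $o(a)e$.
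\end{rema}

\section{Examples: the subspace $K$ at level one}

Let $E$ be an $\N$-gradable module such that some mode of degree one is injective on $E(0)$, and let $U=E(1)$. By Proposition \ref{Ln} and its proof, a vector $u\in U$ lies in $K$ exactly when $\hat V(1)\hat V(-1)u=0$ in $E$, that is, when $\hat V(-1)u=0$ in $E$. Whenever $K=0$, the last paragraph of the proof of Theorem \ref{main} gives $\Omega_1/\Omega_0(L_1(U))\cong U$.

\subsection{The Heisenberg vertex operator algebra}
Let $V=M(1)$ have rank one, with generator $\alpha$ of norm one, and let $E=M(1)\otimes X$ for a nonzero $\C[\alpha(0)]$-module $X$. Then $U=\alpha(-1)X$. Since $\alpha(1)\alpha(-1)$ is the identity on $X$, we always have $K=0$.

\subsection{The Virasoro vertex operator algebra}
Let $V$ be the universal Virasoro vertex operator algebra of any central charge, and let $E$ be the Verma module induced from a nonzero $\C[L(0)]$-module $X$. Then $U=L(-1)X$. A vector of $U$ annihilated by $L(1)$ generates a submodule with no degree zero part, and $L(1)L(-1)=2L(0)$ on $X$. Hence
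\[
K=L(-1)\ker\bigl(L(0)|_X\bigr).
\]
If $L(0)$ acts on $X$ as a nilpotent Jordan block of size at least two, then $0\neq K\neq U$, and the natural map $U\to\Omega_1/\Omega_0(L_1(U))$ is not injective. These are the modules used in \cite[Section 4.2.1]{BVY} to show the need for the hypothesis in Theorem \ref{main}(ii).

\end{document}
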